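\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
{-2.5ex plus -1ex minus -.2ex}{-0.1em}{\normalsize\bfseries}}
\makeatother

\swapnumbers
\theoremstyle{definition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\aje}{\approx_{AJ}}
\newcommand{\ale}{\approx_{alg}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Note on the multiples of a curve in its Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
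\maketitle

\section{Introduction}

\subsection{}
Let $A$ be a complex abelian variety, and write $k_*$ for push-forward under
multiplication by $k\in\ZZ$. The multiples of a class $\alpha\in CH_m(A)_\QQ$
span a vector space
$$
Z_\alpha:=\langle k_*\alpha:\ k\in\ZZ\rangle\subset CH_m(A)_\QQ .
$$
The main example is the Jacobian $J$ of a smooth connected projective curve $C$
of genus $g\geq 1$. We embed $C$ in $J$ so that a chosen point $o\in C$ goes to
the origin, and we put $W_m=C+\dots+C$ ($m$ summands).

\subsection{}
Algebraic equivalence is denoted by $\ale$. We write $\alpha\aje 0$ when
$\alpha$ is homologically trivial and has Abel--Jacobi image zero in
$J_m(A)\otimes\QQ$, where $J_m(A)$ is the Griffiths intermediate Jacobian for
$m$-cycles. This note gives an elementary proof of the following theorem of
Colombo and van Geemen \cite{CG}. (They use only the primitive part of
$J_m(A)$; their version of the first inequality follows from the one here.)

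\begin{Theorem}\label{thm}\mbox{}
\begin{enumerate}
\item Every class $\alpha\in CH_m(A)_\QQ$ on an abelian variety $A$ satisfies
$$\dim_\QQ\,(Z_\alpha/\aje)\leq 2.$$
\item If $C$ has genus $g$ and $1\leq n\leq g-1$, then
$$\dim_\QQ\,(Z_{W_{g-n}}/\ale)\leq n.$$
\item If $C$ admits a morphism of degree $d$ onto $\PP^1$, then
$$\dim_\QQ\,(Z_C/\ale)\leq d-1.$$
\end{enumerate}
\end{Theorem}

(The three parts are proved in \ref{aj}, \ref{W} and \ref{span} respectively.)

\subsection{}
In \cite{CG}, parts 1 and 2 are deduced from Beauville's decomposition of the
Chow ring \cite{B2}, which rests on the Fourier transform \cite{B1}. Part 3 is
the principal result. It is obtained by determining, through degeneration, the
N\'eron--Severi groups of certain surfaces attached to a generic cover.

Herbaut \cite{H} extended part 3 to linear systems of higher dimension. Van der
Geer and Kouvidakis \cite{GK} then found a short proof, which combines the
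Fourier transform and Beauville's decomposition with Grothendieck--Riemann--Roch
for a bundle of rank $d$ on $\PP^1\times J$. Moonen and Polishchuk \cite{MP}
gave another, using their description of the Chow groups of the symmetric
powers of $C$.

\subsection{}
None of these tools is needed below. The proof of \ref{thm}.3 occupies
\ref{setup}--\ref{span} and rests on two facts. The first is that the diagonal
of $\PP^1\times\PP^1$ is equivalent to the sum of the two rulings. It implies
that the operation which sends a family of $0$-cycles on $J$, parametrized by
$\PP^1$, to the curve it sweeps out obeys the Leibniz rule. The second is that
power sums are polynomials in the elementary symmetric functions. The argument
applies directly to every cover, and it yields a closed formula for $k_*C$
(\ref{formula}).

For \ref{thm}.2 we combine that formula with Riemann--Roch on $C$. Part
\ref{thm}.1 needs only the fact that $k_*$ commutes with $2_*$.

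\subsection{}
The closest earlier argument is that of \cite{GK}. There Newton's formulas,
applied to Chern classes, become linear because the class of a point on $\PP^1$
has square zero. Section 3 may be viewed as a counterpart of this for the
Pontryagin product, carried out on the points of the fibres themselves. The
classes $G_i$ that appear are those of curves introduced in \cite{CG}.
Diagonals are pulled back along finite covers in \cite{V1}, and Newton's
formulas are applied to the Pontryagin product of $0$-cycles in \cite{V2}. In
Section 4 the alternating sum is that of Gross and Schoen \cite{GS}. The idea of
controlling $k_*$ through the inclusions $C^{(N-1)}\subset C^{(N)}$ is in
\cite{MP}, which has a corresponding bound for rational equivalence.

\section{General results}

\begin{Proposition}\label{aj}
For $\alpha\in CH_m(A)_\QQ$, the space $Z_\alpha/\aje$ is spanned by $\alpha$
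and $2_*\alpha$.
\end{Proposition}

\begin{proof}
The operator $k_*$ acts as $k^i$ on $H_i(A,\ZZ)=\bigwedge^iH_1(A,\ZZ)$. Hence
$\beta_k:=(k_*-k^{2m})\alpha$ is homologically trivial, and $k_*$ acts as
$k^{2m+1}$ on $J_m(A)\cong H_{2m+1}(A,\RR)/H_{2m+1}(A,\ZZ)$. The Abel--Jacobi
map commutes with push-forward, so the identity
$$
(2_*-2^{2m})\beta_k=(k_*-k^{2m})\beta_2
$$
gives $2^{2m}\beta_k\aje k^{2m}(k-1)\beta_2$. Thus $k_*\alpha$ is a combination
of $\alpha$ and $\beta_2$ modulo $\aje$.
\end{proof}

\subsection{}\label{D}
From now on we work in the groups $\cA_m(Y):=CH_m(Y)_\QQ/\ale$. Proper
push-forward, flat pull-back and exterior products are defined on them
(\cite{F}, 10.3), and translations act trivially on $\cA_m(J)$.

Let $X$ be an irreducible projective variety of dimension $m\geq1$. The
morphisms $u:X\to J$ form an abelian group, and we let $R_X$ be its group ring
over $\QQ$. So $R_X$ has a basis of symbols $[u]$, with $[u][v]=[u+v]$ and
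$[0]=1$. Define two linear maps:
$$
\eps:R_X\to\QQ,\quad [u]\mapsto 1,\qquad\qquad
D:R_X\to\cA_m(J),\quad [u]\mapsto u_*X .
$$
Then $\eps$ is a ring homomorphism and $D(1)=0$. Adding a constant to $u$ does
not change $D[u]$.

\section{Proof of 1.3.3}

\subsection{}\label{setup}
Let $f:C\to\PP^1$ have degree $d$. Let $\pi:X\to\PP^1$ be its Galois closure,
with $X$ a smooth projective curve and with group $\G$. There are $d$ morphisms
$x_1,\dots,x_d:X\to C$ with $f\circ x_j=\pi$. They have degree $|\G|/d$ and are
permuted by $\G$, which acts on $R_X$ by $[u]^\sigma=[u\circ\sigma]$.

For general $s\in X$ the points $x_j(s)$ make up a fibre of $f$. The fibres are
linearly equivalent, so the map $x_1+\dots+x_d:X\to J$ is constant. Write its
value as $dc$ with $c\in J$, and put $t_j:=[x_j-c]\in R_X$. Let $e_i$ be the
$i$-th elementary symmetric function of the $t_j$, and let
$p_k:=t_1^k+\dots+t_d^k$ for $k\in\ZZ$. These elements are $\G$-invariant, and
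\begin{equation}\label{pk}
e_d=t_1\cdots t_d=1,\qquad\quad D(p_k)=|\G|\;k_*C .
\end{equation}

\begin{Lemma}\label{leibniz}
For $\G$-invariant elements $a,b\in R_X$,
$$
D(ab)=\eps(b)D(a)+\eps(a)D(b).
$$
\end{Lemma}

\begin{proof}
The pull-back of the diagonal of $\PP^1\times\PP^1$ under $\pi\times\pi$ is the
sum of the graphs of all $\sigma\in\G$. Each has multiplicity one, because
$\pi\times\pi$ is \'etale at its general point. The diagonal is linearly
equivalent to the sum of the two rulings, so on $X\times X$:
$$
\sum_{\sigma\in\G}\mathrm{graph}(\sigma)\ \ale\
|\G|\,\bigl(X\times\mathrm{pt}+\mathrm{pt}\times X\bigr).
$$
Given $u,v:X\to J$, push this forward by $(s,s')\mapsto u(s)+v(s')$. The result
is the case $a=[u]$, $b=[v]$ of the identity
$$
\sum_{\sigma\in\G}D(a\,b^\sigma)=|\G|\,\bigl(\eps(b)D(a)+\eps(a)D(b)\bigr).
$$
By bilinearity it holds for all $a,b\in R_X$. If $b$ is invariant, the left side
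is $|\G|\,D(ab)$.
\end{proof}

\begin{Proposition}\label{span}
Every $k_*C$ lies in the span of the $d-1$ classes
$$
G_i:=D(e_i)/|\G|\ \in\cA_1(J),\qquad 1\leq i\leq d-1 .
$$
In particular $\dim_\QQ\,(Z_C/\ale)\leq d-1$.
\end{Proposition}

\begin{proof}
Each $p_k$ is a symmetric polynomial in $t_1,\dots,t_d$; for $k<0$ use
$t_j^{-1}=\prod_{l\neq j}t_l$. Since $e_d=1$, it is therefore a polynomial in
$e_1,\dots,e_{d-1}$. By \ref{leibniz}, $D(p_k)=|\G|\,k_*C$ is a linear
combination of $D(e_1),\dots,D(e_{d-1})$.
\end{proof}

This proves \ref{thm}.3. For the next section we also compute the coefficients.

\begin{Proposition}\label{formula}
Let $b_i(k)$ be the polynomial $\binom{k+d-1-i}{d-1}$. For all $k\in\ZZ$,
\begin{equation}\label{kC}
k_*C=k\sum_{i=1}^{d-1}(-1)^{i-1}\,b_i(k)\,G_i\qquad\text{in }\cA_1(J).
\end{equation}
Thus $k_*C$ is a polynomial in $k$, of degree at most $d$ and divisible by
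$k^2$.
\end{Proposition}

\begin{proof}
Put $E(T):=\prod_j(1-t_jT)=\sum_i(-1)^ie_iT^i$, so that
$\sum_{k\geq1}p_kT^k/k=-\log E$. Apply $D$ and $\eps$ coefficientwise. The
Leibniz rule gives $D(\log E)=D(E)/\eps(E)$, and $\eps(E)=(1-T)^d$. Hence
$$
\sum_{k\geq1}k_*C\;\frac{T^k}{k}
=\sum_{i=1}^{d-1}(-1)^{i-1}G_i\,\frac{T^i}{(1-T)^d}.
$$
For $1\leq i\leq d-1$ the polynomial $b_i$ vanishes at $0,1,\dots,i-1$, and
$T^i/(1-T)^d=\sum_{k\geq0}b_i(k)T^k$. This proves (\ref{kC}) for $k\geq0$ and
shows that its right side is divisible by $k^2$.

Replacing each $t_j$ by $t_j^{-1}$ turns $p_k$ into $p_{-k}$ and $e_i$ into
$e_{d-i}$. So the same computation gives
$(-k)_*C=k\sum_i(-1)^{i-1}b_i(k)G_{d-i}$ for $k>0$. As
$b_{d-i}(k)=(-1)^{d-1}b_i(-k)$, this is (\ref{kC}) at $-k$.
\end{proof}

\begin{Remark}
The coefficient of $k^{s+2}$ in (\ref{kC}) is the Beauville component denoted
$C_{(s)}$ in \cite{GK}. So \ref{formula} also gives the form in which the
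theorem is usually quoted: $C_{(s)}\ale0$ for $s\geq d-1$.
\end{Remark}

\section{Proof of 1.3.2}

\subsection{}\label{facts}
Fix $m$ with $1\leq m\leq g-1$. We will see that $k_*W_m$ is a polynomial in
$k$, and the point is to bound its degree. We use two basic facts on Chow groups
(\cite{F}, 1.8 and 1.9). For $Y'$ closed in $Y$ the sequence
$$
CH_m(Y')\to CH_m(Y)\to CH_m(Y\setminus Y')\to0
$$
is exact, and the pull-back $CH_{m-r}(B)\to CH_m(B\times\Aff^r)$ is surjective.

\begin{Lemma}\label{move}
If $N\geq g+m$, every $m$-cycle on the symmetric power $C^{(N)}$ is
algebraically equivalent to a cycle supported on $H:=o+C^{(N-1)}$.
\end{Lemma}

\begin{proof}
The fibre of $C^{(N)}\setminus H\to\Pic^N(C)$ over $L$ consists of the divisors
in $|L|$ that do not contain $o$. It is empty, or an affine space of dimension
$r=\dim|L|\geq N-g\geq m$. By noetherian induction, stratify $\Pic^N(C)$ so that
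on each stratum $B$ the spaces $H^0(L(-o))\subset H^0(L)$ form a trivial pair of
vector bundles. Then the part of $C^{(N)}\setminus H$ over $B$ is empty or is
$B\times\Aff^r$ with $r\geq m$. By \ref{facts}, $CH_m(C^{(N)})$ is therefore
generated by cycles on $H$ and by the complete linear systems $|L|$ of dimension
exactly $m$.

Such systems occur only for $N=g+m$ and $h^1(L)=0$. They are the fibres of a
$\PP^m$-bundle over an open subset of $\Pic^N(C)$, so they are all algebraically
equivalent. It remains to find one inside $H$. Let $F$ be a general effective
divisor of degree $g-1-m\geq0$, so that $h^0(F)=1$ and $h^0(F-o)=0$. The divisor
$K_C-F+o$ has degree $g+m$, and Riemann--Roch gives
$$
h^0(K_C-F+o)=m+1=h^0(K_C-F).
$$
So $|K_C-F+o|$ has dimension $m$ and has $o$ as a base point.
\end{proof}

\begin{Lemma}\label{vanish}
Let $X$ be as in \ref{D}, of dimension $m$, and let $N\geq g+m$. For any
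morphisms $u_1,\dots,u_N:X\to C$, not necessarily distinct,
$$
D\bigl(([u_1]-1)\cdots([u_N]-1)\bigr)=0 .
$$
\end{Lemma}

\begin{proof}
For $I\subset\{1,\dots,N\}$ let $s_I:C^N\to J$ be the sum of the coordinates
indexed by $I$, and put
$$
\delta:=\sum_I(-1)^{N-|I|}\,s_{I*}:\ \cA_m(C^N)\longrightarrow\cA_m(J).
$$
The class in question is $\delta(z)$, where $z=(u_1,\dots,u_N)_*X$. The map
$\delta$ is invariant under permutations of the coordinates. It kills every
cycle on which the $i$-th coordinate is identically $o$, because there the terms
$I$ and $I\cup\{i\}$, for $i\notin I$, cancel.

Let $q:C^N\to C^{(N)}$ be the quotient map, which is finite and flat. By
\ref{move}, the class $q^*q_*z=\sum_{\tau\in S_N}\tau_*z$ is represented by a
cycle on $q^{-1}(H)$, the locus where some coordinate is $o$. Hence
$N!\,\delta(z)=\delta(q^*q_*z)=0$.
\end{proof}

\begin{Proposition}\label{W}
There are classes $w_i\in\cA_m(J)$ such that
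$$
k_*W_m=\sum_{i=2m}^{g+m-1}k^i\,w_i\qquad\text{for all }k\in\ZZ .
$$
In particular $\dim_\QQ\,(Z_{W_m}/\ale)\leq g-m$.
\end{Proposition}

\begin{proof}
The sum map $C^m\to W_m$ has degree $m!$, so $m!\,k_*W_m$ is the $m$-fold
Pontryagin product of $k_*C$. Choose any cover $C\to\PP^1$. Then \ref{formula}
shows that $k_*W_m$ is a polynomial in $k\in\ZZ$, divisible by $k^{2m}$.

Its degree can be read off from the values at $k\geq0$. Take $X=C^m$, with
projections $\mathrm{pr}_j$, and put $y_j:=[\mathrm{pr}_j]-1\in R_X$. Then
$$
m!\,k_*W_m=D\Bigl(\prod_{j=1}^m(1+y_j)^k\Bigr)
=\sum_{a_1,\dots,a_m\geq0}\binom{k}{a_1}\cdots\binom{k}{a_m}\,
D(y_1^{a_1}\cdots y_m^{a_m}).
$$
By \ref{vanish} the terms with $a_1+\dots+a_m\geq g+m$ are zero, so the degree
is at most $g+m-1$.
\end{proof}

Taking $m=g-n$ gives \ref{thm}.2.

\end{document}
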